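# The Price of Bounded Noise in Accelerated Derivative-Free Smooth Convex Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimization of an $L$-smooth convex function on $\mathbb R^n$ from pairs of stochastic function values, each corrupted by an error of size at most $\Delta$. Let $\varepsilon$ be the accuracy and $R$ the distance to a solution. The accelerated method of Gorbunov, Dvurechensky and Gasnikov is guaranteed to work for $\Delta\lesssim\varepsilon^2/(nLR^2)$. We obtain the same oracle complexity, under weaker assumptions, for $\Delta\lesssim\varepsilon^{7/4}/(\sqrt n\,(LR^2)^{3/4})$. We prove that this level is optimal up to a factor $\ln^2n$ when the errors may depend on earlier queries. More generally, we determine the admissible error for every budget between the accelerated one and $n^2/\ln n$. In this range bounded errors cost $\widetilde\Theta(n^2L^2R^4\Delta^2/\varepsilon^4)$ calls, up to the level at which the problem becomes unsolvable. The upper bound also covers the $1$-norm proximal setup.

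## 1. Introduction

Derivative-free methods are often applied when function values come from a simulation or an inner solver. One then needs to know both how many values are required and how accurate they must be. We relate these two quantities for the problem

$$\min_{x\in\mathbb R^n}\ \{f(x):=\mathbb E_\xi F(x,\xi)\}.\tag{1}$$

Here $f$ is convex, and $\nabla f$ is $L$-Lipschitz in the Euclidean norm $\|\cdot\|$. Each $F(\cdot,\xi)$ is continuously differentiable, and its gradient $g(x,\xi)$ satisfies

$$\mathbb E_\xi g(x,\xi)=\nabla f(x),\qquad \mathbb E_\xi\|g(x,\xi)-\nabla f(x)\|^2\le\sigma^2 .$$

We do not require $F(\cdot,\xi)$ to be convex or to have a Lipschitz gradient. Methods start at $0$, and some solution satisfies $\|x^*\|_p\le R$, where $p\in\{1,2\}$. Throughout, $n\ge8$ and

$$K:=LR^2/\varepsilon\ge1 .$$

An *oracle call* at $(x,x')$ draws a fresh $\xi$ and returns

$$\tilde f(x,\xi)=F(x,\xi)+\eta,\qquad \tilde f(x',\xi)=F(x',\xi)+\eta',\qquad |\eta|,|\eta'|\le\Delta .\tag{2}$$

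As in [2], the errors may depend on the problem, the current call and all earlier calls. We call them *fixed* if they are values of one function $\eta(x,\xi)$, which is how they are written in [1].

A randomized method is *$\varepsilon$-accurate* if its output satisfies $\mathbb Ef(\hat x)-f^*\le\varepsilon$ for every such problem and oracle. Let $\Delta^*(T)$ be the supremum of the levels $\Delta$ at which some method with $T$ calls is $\varepsilon$-accurate. Define $\Delta^*_{\rm fix}(T)\ge\Delta^*(T)$ in the same way for fixed errors.

For $p=2$, the method ARDFDS of Gorbunov, Dvurechensky and Gasnikov [1] is $\varepsilon$-accurate with $O(n\sqrt K+n\sigma^2R^2/\varepsilon^2)$ calls if $\Delta\lesssim\varepsilon/(nK)$. Slower methods are known to tolerate much larger errors. This leads to our question.

*How large an error is compatible with the accelerated number of calls, and how many calls does a larger error cost?*

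### 1.1. Related Work

For Lipschitz convex functions, the error tolerated with polynomially many calls was identified by Belloni et al. [7] and by Risteski and Li [6].

For smooth functions, the level $\varepsilon/\sqrt{nK}$ appears in Kornilov et al. [5], with the oracle complexity of the non-smooth case. Loginov et al. [2] reach it for large budgets. Tyurin et al. [4, Table 29] report a Euclidean method that allows this level, and they state the count $O(n\sqrt K)$ for it when the adversarial error vanishes.

In the other direction, Pasechnyuk-Vilensky et al. [3] show that the admissible fixed error on a ball is $\widetilde O(\varepsilon/\sqrt{nK}+\varepsilon/n)$. This ceiling depends on the budget only through its logarithm, so it does not distinguish accelerated methods from slower ones.

Lower bounds for exact values are proved in [8, 9], and for stochastic two-point feedback in [10]. We do not use them. For inexact first-order oracles, the conflict between acceleration and robustness was established by Devolder, Glineur and Nesterov [11].

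| Method | $p$ | Oracle calls | Admissible $\Delta/\varepsilon$ | Proved optimal in model (2) |
|---|---|---|---|---|
| ARDFDS [1] | 2 | $n\sqrt K$ | $(nK)^{-1}$ | no |
| This paper | 2 | $n\sqrt K$ | $n^{-1/2}K^{-3/4}$ | yes |
| This paper | 2 | $T\in[n\sqrt K,\,nK]$ | $\sqrt T/(nK)$ | yes |
| ARDFDS, RDFDS [1] | 1 | $\min\{K,\sqrt{nK}\}$ | $(nK)^{-1}$ | no |
| This paper | 1 | $\min\{K,\sqrt{nK}\}$ | $\min\{(nK)^{-1/2},\,n^{-1/4}K^{-3/4}\}$ | no |

*Table 1. Comparison for $\sigma=0$, without constants and logarithms. Optimality refers to budgets of order at most $n^2/\ln n$.*

### 1.2. Our Contributions

Put $\nu=3n/2$ for $p=2$ and $\nu=35\ln^2n$ for $p=1$, and let

$$T_0:=2500\Big(\min\{\nu K,\sqrt{n\nu K}\}+\frac{\nu\sigma^2R^2}{\varepsilon^2}\Big).$$

Up to a constant, $T_0$ is the better of the two complexity bounds of [1]. The letters $c,C$ denote positive absolute constants that may change from line to line.

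**Theorem 1.1.** *There are absolute constants $n_0,K_0,c,C$ such that, for $p=2$, $n\ge n_0$, $K\ge K_0$ and $T_0\le T\le cn^2/\ln n$,*

$$c\,\frac{\varepsilon\sqrt{\min\{T,nK\}}}{nK}\ \le\ \Delta^*(T)\ \le\ C\ln^2n\;\frac{\varepsilon\sqrt{\min\{T,nK\}}}{nK}.$$

We point out three consequences of this theorem and its proof.

1. **A larger error at the same cost.** The complexity of [1] is attained with an error larger by a factor of order at least $\sqrt n\,K^{1/4}$. This guarantee includes fixed errors. It also drops the assumption of [1] that the realizations $F(\cdot,\xi)$ have Lipschitz gradients.
2. **Acceleration is lost below the ceiling.** Let $\sigma=0$. The budget $O(n\sqrt K)$ is compatible with $\Delta=\widetilde\Theta(\varepsilon n^{-1/2}K^{-3/4})$ and with no larger level. For $K\le n$ and $\Delta=c\varepsilon/\sqrt{nK}$, the complexity is the non-accelerated $\widetilde\Theta(nK)$.
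3. **A new restriction for fixed errors.** Theorem 3.1(b) shows that $O(n\sqrt K)$ calls tolerate at most $\widetilde O(\varepsilon/\sqrt{nK})$. This holds even when $K\gg n$, where the level $\varepsilon/n$ of [7] is larger.

The method in Section 2 combines known tools:

- linear coupling [16], in the form used in [1];
- Gaussian smoothing [12];
- variance bounds for symmetric differences [13, 14];
- the bias estimate of [15].

The main new argument is the impossibility proof in Section 3. It applies to all randomized methods and places no restriction on the query points. Its sharp form uses errors that depend on earlier queries. For fixed errors a gap remains, which Section 4 states.

## 2. An Algorithm for Stochastic Convex Optimization

### 2.1. Preliminaries

**Proximal setup.** Let $\kappa=2$ for $p=2$ and $\kappa=1+1/\ln n$ for $p=1$. The function $d(x)=\|x\|_\kappa^2/(2(\kappa-1))$ is $1$-strongly convex with respect to $\|\cdot\|_\kappa$ [19]. Denote its Bregman divergence by $V[z](x)$ and the dual norm by $\|\cdot\|_*$. For $p=1$ we have $\|\cdot\|_*\le e\|\cdot\|_\infty$. Put

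$$\mathcal Z=\{z:\|z\|_\kappa\le R\},\qquad \Theta=\frac{R^2}{2(\kappa-1)},\qquad \rho=\begin{cases}3n,&p=2,\\ 70\ln n,&p=1.\end{cases}$$

Then $x^*\in\mathcal Z$, $V[0](x^*)\le\Theta$ and $\rho\Theta=\nu R^2$. The Euclidean diameter of $\mathcal Z$ is at most $2R$.

**Main technical lemma.** The following estimate is proved in Appendix A.

**Lemma 2.1.** *Let $u\sim N(0,I_n)$, and let $\phi$ be odd and continuously differentiable. Then $\mathbb E\|u\|_*^2\le\rho$ and*

$$\mathbb E[\phi(u)^2\|u\|^2]\le3n\,\mathbb E\|\nabla\phi(u)\|^2,\qquad \mathbb E[\phi(u)^2\|u\|_*^2]\le\rho\,\mathbb E\|\nabla\phi(u)\|^2 .$$

**Gradient approximation.** For $s>0$ define

$$\hat g(x)=\frac{\tilde f(x+su,\xi)-\tilde f(x-su,\xi)}{2s}\,u,\qquad f_s(x)=\mathbb Ef(x+su).\tag{3}$$

The function $f_s$ is convex and $L$-smooth, and

$$f\le f_s\le f+\tfrac12nLs^2,\qquad \|\nabla f_s(x^*)\|^2\le nL^2s^2.\tag{4}$$

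We write $b=\Delta/s$ and $v^2=\sigma^2+nL^2s^2+b^2$.

### 2.2. Accelerated Search with Symmetric Differences

**Algorithm 1.** The inputs are $T$, $s$ and $\lambda\in(0,1]$. Set $y_0=z_0=0$, $A_0=0$ and

$$h=\frac{\lambda}{12nL},\qquad a_k=\frac{\lambda}{4\rho L}\Big(1+\frac k{12n}\Big),\qquad A_k=a_1+\dots+a_k .$$

For $k=1,\dots,T$:

1. Set $x_k=(A_{k-1}y_{k-1}+a_kz_{k-1})/A_k$.
2. Compute $\hat g_k=\hat g(x_k)$ with fresh $u$ and $\xi$.
3. Set $y_k=x_k-h\hat g_k$.
4. Set $z_k=\arg\min_{z\in\mathcal Z}\{a_k\langle\hat g_k,z\rangle+V[z_{k-1}](z)\}$.

Return $y_T$.

**Theorem 2.2.** *Let $\lambda$ be the largest number in $(0,1]$ for which $a_T\le\sqrt{\Theta/(3\rho Tv^2)}$. Then*

$$\mathbb Ef(y_T)-f^*\le\frac{96\,n\nu LR^2}{T(T+12n)}+7Rv\sqrt{\frac\nu T}+\frac{2\Delta R}s+nLs^2 .\tag{5}$$

Before proving the theorem, we choose $s$. The third term of (5) requires $s\gtrsim\Delta R/\varepsilon$. A step of this length contributes $nL^2s^2$ to the variance $v^2$, and this contribution is what costs additional calls.

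**Corollary 2.3.** *Let $p\in\{1,2\}$, $T\ge T_0$ and $\vartheta=\min\{1,T/(\nu K)\}$. Algorithm 1 with $s=\frac R{50}\sqrt{\vartheta/(nK)}$ is $\varepsilon$-accurate whenever*

$$\Delta\le\frac{\varepsilon}{2500}\sqrt{\frac{\vartheta}{nK}} .$$

*In particular, $T_0+O(n\nu L^2R^4\Delta^2/\varepsilon^4)$ calls suffice if $\Delta\le\varepsilon/(2500\sqrt{nK})$.*

*Proof.* The first term of (5) is at most $\varepsilon\min\{8\nu K/T,\ 96n\nu K/T^2\}\le\varepsilon/100$. We also have $nLs^2=\vartheta\varepsilon/2500$ and $bR\le\varepsilon/50$. Since $\nu\le20n$, we have $T\ge\nu$. Hence each of the three summands of $\nu R^2v^2/T$ is at most $(\varepsilon/50)^2$. The right side of (5) is therefore less than $\varepsilon$. ∎

#### 2.2.1. Moments of the Gradient Approximation

**Lemma 2.4.** *Conditionally on the past, $\|\mathbb E\hat g(x)-\nabla f_s(x)\|\le b$ and*

$$\mathbb E\|\hat g(x)\|^2\le6n\big(\|\nabla f_s(x)\|^2+v^2\big),\qquad \mathbb E\|\hat g(x)\|_*^2\le2\rho\big(\|\nabla f_s(x)\|^2+v^2\big).$$

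*Proof.* Write $\hat g=(\phi(u)+\theta)u$, where $|\theta|\le b$ and

$$\phi(u)=\frac{F(x+su,\xi)-F(x-su,\xi)}{2s}.$$

The function $\phi$ is odd, and $\nabla\phi(u)=\frac12(g(x+su,\xi)+g(x-su,\xi))$. Gaussian integration by parts gives $\mathbb E[\phi(u)u]=\nabla f_s(x)$. For every unit vector $a$,

$$|\mathbb E\,\theta\langle u,a\rangle|\le b\,\mathbb E|\langle u,a\rangle|\le b,$$

however $\theta$ depends on $u$. This proves the first claim.

Next,

$$\mathbb E\|\nabla\phi\|^2\le\sigma^2+\mathbb E\|\nabla f(x+su)\|^2\le\sigma^2+\|\nabla f_s(x)\|^2+nL^2s^2 .$$

The last step bounds the variance of $\nabla f(x+su)$ by $\mathbb E\|\nabla f(x+su)-\nabla f(x)\|^2$. Now use $(\phi+\theta)^2\le2\phi^2+2b^2$ and apply Lemma 2.1 for each $\xi$. ∎

#### 2.2.2. Progress of One Iteration

Let $\mathbb E_k$ denote expectation conditional on the first $k-1$ iterations. Put

$$\nabla_k=\nabla f_s(x_k),\qquad D_k=V[z_k](x^*),\qquad \mathcal L_k=A_k(f_s(y_k)-f_s(x^*))+D_k .$$

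**Lemma 2.5.** $\ \mathbb E_k\mathcal L_k\le\mathcal L_{k-1}+6\rho a_k^2v^2+a_k\big(2bR+\tfrac12nLs^2\big)$.

*Proof.* For the gradient step, smoothness and Lemma 2.4 give

$$\mathbb E_kf_s(y_k)\le f_s(x_k)-h\|\nabla_k\|^2+hb\|\nabla_k\|+3nLh^2(\|\nabla_k\|^2+v^2).$$

Since $3nLh\le\frac14$ and $b\|\nabla_k\|\le\frac14\|\nabla_k\|^2+b^2$,

$$\mathbb E_kf_s(y_k)\le f_s(x_k)-\tfrac h2\|\nabla_k\|^2+\tfrac54hv^2.\tag{6}$$

For the mirror step, optimality of $z_k$ and strong convexity give

$$a_k\langle\hat g_k,z_{k-1}-x^*\rangle\le D_{k-1}-D_k+\tfrac12a_k^2\|\hat g_k\|_*^2 .$$

Taking expectations and using Lemma 2.4,

$$a_k\langle\nabla_k,z_{k-1}-x^*\rangle\le D_{k-1}-\mathbb E_kD_k+\rho a_k^2(\|\nabla_k\|^2+v^2)+2a_kbR.\tag{7}$$

Step 1 says that $a_k(x_k-z_{k-1})=A_{k-1}(y_{k-1}-x_k)$. By convexity,

$$a_k\langle\nabla_k,x_k-z_{k-1}\rangle\le A_{k-1}(f_s(y_{k-1})-f_s(x_k)).\tag{8}$$

Finally, convexity, smoothness and (4) give

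$$\begin{aligned}\langle\nabla_k,x_k-x^*\rangle&\ge f_s(x_k)-f_s(x^*)+\tfrac1{2L}\|\nabla_k-\nabla f_s(x^*)\|^2\\&\ge f_s(x_k)-f_s(x^*)+\tfrac1{4L}\|\nabla_k\|^2-\tfrac12nLs^2 .\end{aligned}\tag{9}$$

Add (7) and (8), bound the left side by (9), and add $A_k$ times (6). This yields

$$\mathbb E_k\mathcal L_k-\mathcal L_{k-1}\le\Big(\rho a_k^2-\frac{A_kh}2-\frac{a_k}{4L}\Big)\|\nabla_k\|^2+\Big(\rho a_k^2+\frac54A_kh\Big)v^2+a_k\Big(2bR+\frac{nLs^2}2\Big).$$

By definition, $\rho a_k^2=\lambda a_k/(4L)+ka_kh/4$ and $ka_k/2\le A_k\le ka_k$. So the first bracket is non-positive, and the second is at most $6\rho a_k^2$. ∎

#### 2.2.3. Proof of Theorem 2.2

Sum Lemma 2.5 over $k$. Using $\mathcal L_0\le\Theta$, $\sum_ka_k^2\le a_TA_T$, $A_T\ge Ta_T/2$ and (4), we get

$$\mathbb Ef(y_T)-f^*\le\frac{2\Theta}{Ta_T}+6\rho a_Tv^2+2bR+nLs^2 .$$

Our choice of $\lambda$ gives

$$a_T=\min\Big\{\frac{T+12n}{48n\rho L},\ \sqrt{\frac{\Theta}{3\rho Tv^2}}\Big\}.$$

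The first two terms therefore sum to at most $96n\rho\Theta L/(T(T+12n))+4v\sqrt{3\rho\Theta/T}$. Substituting $\rho\Theta=\nu R^2$ proves (5). ∎

## 3. Limits on the Admissible Noise

In this section $p=2$ and $\ell=\ln n$. All hard problems have $F(x,\xi)=f(x)$, so they are admissible for every $\sigma$.

**Theorem 3.1.** *Let $n\ge n_0$, $K_0\le K\le n^2$ and $n\le T\le cn^2/\ell$. Then*

$$\text{(a)}\quad\Delta^*(T)\le C\ell^2\,\frac{\varepsilon\sqrt T}{nK},\qquad\qquad\text{(b)}\quad\Delta^*_{\rm fix}(T)\le C\ell^2\,\frac{\varepsilon\,T}{n^{3/2}K}.$$

We also need the ceiling of [3]. That paper restricts queries to a ball, so Appendix C gives a short proof for our setting.

**Proposition 3.2** (cf. [3, 6]). *If $128\le K\le2n/\ln(8T+4)$, then*

$$\Delta^*_{\rm fix}(T)\le C\varepsilon\sqrt{\frac{\ln(8T+4)}{nK}} .$$

*Proof of Theorem 1.1.* The left inequality is Corollary 2.3. The assumptions imply $T\ge n$ and $K\le n^2$. For $T\le nK$, the right inequality is Theorem 3.1(a). For $T>nK$ we have $K\le cn/\ell$, and Proposition 3.2 applies. ∎

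The idea behind Theorem 3.1 is as follows, with $L$ and $R$ of order one and logarithms ignored.

- The objective has slope $\varepsilon$ along a hidden direction inside a hidden, almost flat subspace. A typical step of length $t$ sees a signal $\varepsilon t/\sqrt n$.
- The oracle can erase this signal for steps up to $t\approx\sqrt n\Delta/\varepsilon$.
- For longer steps, the objective itself masks the signal. In the curved directions it has random ripples of height $t^2/\sqrt n$, which preserve convexity and smoothness.

Each value then carries about $\varepsilon^2/t^2$ units of information, and about $n$ units are needed. The proof must handle adaptively chosen queries at all distances from each other, including steps that avoid the curved directions.

### 3.1. The Hard Functions

By rescaling, only $K$ and $\Delta/\varepsilon$ matter. We take $R=2$ and $L=L_0$, where $L_0\ge1$ is an absolute constant fixed below. Thus $\varepsilon=4L_0/K$. We treat the calls as $Q=2T$ successive single queries. Put

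$$\gamma=256\,\varepsilon,\qquad t=C_1\gamma\ell\sqrt{Q/n},$$

with a large constant $C_1$. For large $K_0$ we have $\gamma\le1$. It suffices to rule out $\varepsilon$-accuracy at the levels

$$\text{(a)}\quad\Delta=C_2\gamma t\ell/\sqrt n,\qquad\qquad\text{(b)}\quad\Delta=t^2/\sqrt n,\tag{10}$$

where $C_2$ is a large constant.

If $t>1$, then $K\le C\ell\sqrt n$. Proposition 3.2 then bounds $\Delta^*_{\rm fix}(T)$ by $C\varepsilon\sqrt{\ell/n}$, which is below both levels for large $n$. So assume $t\le1$. Then $t\ge n^{-2}$ and $n^{-5}\le\Delta\le1$.

**A random field.** Let $m=\lfloor n/2\rfloor$, and let $\varphi$ be the standard Gaussian density on $\mathbb R^m$. Equip $\Omega=\mathbb R^m\times(0,\infty)$ with Lebesgue measure. Fix a smooth $\chi\ge0$ with compact support in $(0,1)$ and integral $1$. For $y\in\mathbb R^m$ define

$$S_y=\{(z,\tau)\in\Omega:\tau<\varphi(z-y)\},\qquad\psi_y(z,\tau)=\chi\big(\tau/\varphi(z-y)\big).$$

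The function $\psi_y$ is bounded by $C$ and vanishes outside $S_y$. Moreover,

$$|S_y|=\int\psi_y=1,\qquad|S_y\cap S_{y'}|\le\int\sqrt{\varphi(z-y)\varphi(z-y')}\,dz=e^{-\|y-y'\|^2/8}.\tag{11}$$

Let $t_j=2^jt$, and let $J\ge0$ be the least index with $t_J\ge1$. Consider the Hilbert space

$$\mathcal H=\mathbb R^n\oplus\bigoplus_{j=0}^JL^2(\Omega\times\Omega).$$

Let $W$ be its isonormal process, that is, the centered linear Gaussian process with $\mathbb EW(h)W(h')=\langle h,h'\rangle$. Set

$$\Psi^j_y=\psi_{y/t_j}\otimes\psi_{y/t_{j+1}},\qquad\beta_j=\frac{c_0\,2^{-j/2}\,t_j^2}{\sqrt{n\ell}} .$$

Define a vector $w\sim N(0,I_n/n)$ and an independent field $\Gamma$ by

$$\langle w,a\rangle=\frac{W(a,0)}{\sqrt n},\qquad\Gamma(y)=W\big(0,(\beta_j\Psi^j_y)_{j=0}^J\big).$$

**Lemma 3.3.** *The field $\Gamma$ has a smooth version. If $c_0$ is a small absolute constant, then with probability at least $0.9$ the quantities $|\Gamma(y)|$, $\|\nabla\Gamma(y)\|$ and $\|\nabla^2\Gamma(y)\|_{\rm op}$ are at most $0.1$ for all $\|y\|\le12$.*

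The proof is in Appendix B.

**The objective.** Let $G\in\mathbb R^{m\times n}$ have independent $N(0,1/n)$ entries, independent of $W$. Let $P$ be the orthogonal projector onto $\ker G$. Fix a smooth radial cutoff $0\le\zeta\le1$ that equals $1$ for $\|x\|\le4$ and $0$ for $\|x\|\ge6$. Define

$$f_0(x)=\tfrac12\|Gx\|^2+\Gamma(Gx)+\tfrac\gamma2\|Px\|^2-\gamma\langle w,Px\rangle,$$

$$f(x)=\zeta(x)f_0(x)+C_0(\|x\|-2)_+^2 .$$

Let $\mathcal A$ be the event that the bounds of Lemma 3.3 hold, that $\|w\|\le3/2$, and that all $m$ singular values of $G$ lie in $[1/4,2]$. The last two conditions hold with probability $1-o(1)$ as $n\to\infty$ [20]. Hence $\mathbb P(\mathcal A)\ge0.9-o(1)$.

**Lemma 3.4.** *For suitable absolute constants $C_0$ and $L_0$, on $\mathcal A$ the function $f$ is convex, is $L_0$-smooth, and has a minimizer of norm at most $2$. Moreover,*

$$f(x)-f^*\ge\min\big\{1,\ \tfrac\gamma2\|P(x-w)\|^2\big\}\quad\text{for all }x.\tag{12}$$

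*Proof.* On the ball $\|x\|\le6$, the function $f_0$ is convex, and its value, gradient and Hessian are bounded in norm by $C$. Hence $\|\nabla^2(\zeta f_0)\|_{\rm op}\le C$ everywhere, which gives smoothness.

For $\|x\|<4$ both summands of $f$ are convex. For $\|x\|\ge4$ the Hessian of $(\|x\|-2)^2$ is at least $I$. So $f$ is convex if $C_0$ is large.

The minimizer $y^*$ of $\frac12\|y\|^2+\Gamma(y)$ over $\|y\|\le12$ is interior, so $\|y^*\|=\|\nabla\Gamma(y^*)\|\le0.1$. With $G^+$ the pseudoinverse, the point $x^*=G^+y^*+Pw$ has norm below $2$ and satisfies $\nabla f(x^*)=0$.

For $\|x\|\le4$,

$$f(x)-f^*\ge f_0(x)-f_0(x^*)\ge\tfrac\gamma2\|P(x-w)\|^2 .$$

For $\|x\|>4$ we have $f(x)-f^*\ge4C_0-C\ge1$. ∎

Queries of norm above $6$ can be answered exactly and reveal nothing, so we assume that all queries have norm at most $6$. It is enough to give the method a $\Delta$-approximation of $f_0(x)$, because this determines a $\Delta$-approximation of $f(x)$.

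We will define an *ideal run*, in which every answer is rounded to the nearest point of $\Delta\mathbb Z\cap[-C,C]$. Here $C$ exceeds by $2$ the bound on $|f_0|$ that holds on $\mathcal A$. The ideal run is defined for all $G$ and $W$. Until the final step of the proof, we fix the random seed of the method.

### 3.2. Few Flat Directions Can Be Found

Let $x_1,\dots,x_Q$ be the queries, and write $y_i=Gx_i$. We construct subspaces $\{0\}=E_0\subset E_1\subset\dots\subset\ker G$. To obtain $E_i$, start from $E=E_{i-1}$. As long as some pair $k,k'\le i$ satisfies

$$\operatorname{dist}(P(x_k-x_{k'}),E)>8\|y_k-y_{k'}\|,$$

take the first such pair and adjoin $P(x_k-x_{k'})$ to $E$.

Let $\Pi_i$ be the projector onto $\ker G\cap E_i^\perp$. By construction,

$$\|\Pi_i(x_k-x_{k'})\|\le8\|y_k-y_{k'}\|\qquad(k,k'\le i).\tag{13}$$

**Lemma 3.5.** *For any rule of answering with grid values, $\operatorname{rank}\Pi_Q\ge n/4$ with probability $1-o(1)$.*

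*Proof.* Let $r=\lceil n/4\rceil$. Since $\dim\ker G\ge n/2$, it suffices to show that $\dim E_Q<r$.

Suppose otherwise, and let $v_1,\dots,v_r$ be the first $r$ differences used in the construction. Let $\delta_k$ be the distance from $v_k$ to the span of $v_1,\dots,v_{k-1}$. Since $P$ is a contraction, $\|Gv_k\|<\delta_k/8$ for every $k$.

Now consider any deterministic vectors $v_1,\dots,v_r$ with all $\delta_k>0$. Given $Gv_1,\dots,Gv_{k-1}$, the vector $Gv_k$ is Gaussian with covariance $\delta_k^2I_m/n$. The unit ball of $\mathbb R^m$ has volume at most $(2\pi e/m)^{m/2}$. So the conditional probability of $\|Gv_k\|<\delta_k/8$ is at most

$$\big(en/(64m)\big)^{m/2}\le e^{-m}.$$

The grid has at most $e^{C\ell}$ points. The query sequence therefore belongs to a list of at most $e^{CQ\ell}$ sequences, and this list does not depend on $G$. Each sequence gives at most $Q^{2r}$ tuples of differences. The failure probability is thus at most $e^{CQ\ell}Q^{2r}e^{-mr}$. This is $o(1)$ when $Q\le2cn^2/\ell$ and $c$ is small. ∎

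### 3.3. The Oracle

Let $0\le j\le J$. For $\omega\in\bigcup_iS_{y_i/t_j}$, let $o_j(\omega)$ be the least index $i$ with $\omega\in S_{y_i/t_j}$. A similar first-come rule underlies the random partitions used for Lipschitz extension in [17]. Put

$$X_j(\omega)=x_{o_j(\omega)},\qquad X_{J+1}\equiv0,\qquad \bar x_{j,i}=\int\psi_{y_i/t_j}X_j\quad(0\le j\le J+1).$$

For $j\le J$, the point $\bar x_{j,i}$ is an average of $x_1,\dots,x_i$. It is determined as soon as $x_i$ is chosen and never changes afterwards.

By (11), the set of $\omega\in S_{y_i/t_j}$ with $\|y_i-y_{o_j(\omega)}\|^2>\alpha t_j^2$ has measure at most $\min\{1,Qe^{-\alpha/8}\}$. Integrating over $\alpha\ge0$ and using (13), we get

$$\int_{S_{y_i/t_j}}\|\Pi_i(x_i-X_j)\|^2\le Ct_j^2\ell\qquad(0\le j\le J+1).\tag{14}$$

For $j=J+1$ this holds simply because $\|x_i\|\le6$ and $t_{J+1}\ge1$. By Cauchy–Schwarz, (14) implies

$$\|\Pi_i(x_i-\bar x_{0,i})\|\le Ct\sqrt\ell.\tag{15}$$

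Both bounds remain true with $\Pi_Q$ in place of $\Pi_i$.

Consider an observer who knows $G$. At step $i$, the observer learns the projection of $w$ on $E_i$ and the number

$$O_i=\Gamma(y_i)-\gamma\langle w,P\bar x_{0,i}\rangle=W(h_i),\qquad h_i=\Big(-\frac{\gamma}{\sqrt n}P\bar x_{0,i},\ (\beta_j\Psi^j_{y_i})_j\Big).$$

Let $\mathcal F_i$ be the observer's information after step $i$, and let $w_i=\mathbb E[w\mid\mathcal F_i]$. In the ideal run, the $i$-th answer is the rounding of

$$Y_i=\tfrac12\|y_i\|^2+\tfrac\gamma2\|Px_i\|^2+O_i-\gamma\langle w_i,P(x_i-\bar x_{0,i})\rangle .$$

This answer is $\mathcal F_i$-measurable. Hence so are $x_{i+1}$, $E_{i+1}$ and $h_{i+1}$.

Let $\mathcal S_i$ be the span of $h_1,\dots,h_i$ and $E_i\oplus\{0\}$. Given $\mathcal F_i$, the process $W$ is Gaussian, with

$$\mathbb E[W(h)\mid\mathcal F_i]=W(\operatorname{proj}_{\mathcal S_i}h),\qquad\operatorname{Var}(W(h)\mid\mathcal F_i)=\operatorname{dist}(h,\mathcal S_i)^2.\tag{16}$$

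This follows by induction, since each observed functional is determined by the earlier observations. For a given $G$ only finitely many functionals can occur, so ordinary finite-dimensional conditioning suffices. Formula (16) also shows that the oracle can compute $w_i$ from the queries and the problem, without knowing the seed.

**Lemma 3.6.** *At the level (10a), with probability $1-o(1)$ we have $|Y_i-f_0(x_i)|\le\Delta/2$ for all $i$.*

*Proof.* We have

$$Y_i-f_0(x_i)=\gamma\langle w-w_i,P(x_i-\bar x_{0,i})\rangle .$$

Given $\mathcal F_i$, this is a centered Gaussian variable. By (16) and (15), its standard deviation is at most $C\gamma t\sqrt{\ell/n}$. A union bound over $Q\le n^2$ indices proves the claim if $C_2$ is large. ∎

### 3.4. The Solution Remains Hidden

**Lemma 3.7.** *Let $C_1$ be large. If $\operatorname{rank}\Pi_Q\ge n/4$, then the conditional covariance $\Sigma$ of $Pw$ given $\mathcal F_Q$ satisfies $\Sigma\preceq I/n$ and $\operatorname{tr}\Sigma\ge1/8$.*

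*Proof.* The first claim follows from (16). For the second, we compensate a shift of $w$ by a shift of $\Gamma$ so that no observation changes.

Let $U_j=\bigcup_i\big(S_{y_i/t_j}\times S_{y_i/t_{j+1}}\big)$. For a unit vector $a$ in the range of $\Pi_Q$, define $k_a=(a,(k_{a,j})_j)\in\mathcal H$ by

$$k_{a,j}(\omega,\omega')=\frac{\gamma}{\sqrt n\,\beta_j}\,\langle a,X_j(\omega)-X_{j+1}(\omega')\rangle\quad\text{on }U_j,$$

and $k_{a,j}=0$ elsewhere. Since every $\psi_y$ has integral $1$,

$$\langle k_a,h_i\rangle=\frac\gamma{\sqrt n}\Big(-\langle a,\bar x_{0,i}\rangle+\sum_{j=0}^J\langle a,\bar x_{j,i}-\bar x_{j+1,i}\rangle\Big)=0 .$$

Also $a\perp E_Q$, so $k_a\perp\mathcal S_Q$. As $\langle(a,0),k_a\rangle=1$, formula (16) gives

$$\operatorname{Var}(\langle w,a\rangle\mid\mathcal F_Q)\ge\frac1{n\|k_a\|^2}.\tag{17}$$

Let $a$ run over an orthonormal basis of the range of $\Pi_Q$, which has size $q\ge n/4$. On the $i$-th product set in $U_j$, write $X_j-X_{j+1}=(X_j-x_i)+(x_i-X_{j+1})$ and apply (14). We obtain

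$$\sum_a\sum_j\|k_{a,j}\|^2\le\sum_j\frac{C\gamma^2Qt_j^2\ell}{n\beta_j^2}\le\frac{C\gamma^2Q\ell^2}{t^2}\sum_j2^{-j}\le\frac{Cn}{C_1^2}\le\frac n4 .\tag{18}$$

Thus $\sum_a\|k_a\|^2\le2q$. By (17) and Cauchy–Schwarz,

$$\operatorname{tr}\Sigma\ge\frac1n\cdot\frac{q^2}{2q}\ge\frac18 .\qquad∎$$

### 3.5. Proof of Theorem 3.1

**Part (a).** The output $\hat x$ of the ideal run is $\mathcal F_Q$-measurable. On the event of Lemma 3.5, Lemma 3.7 gives

$$\mathbb E\big[e^{-n\|P(\hat x-w)\|^2/2}\mid\mathcal F_Q\big]\le\det(I+n\Sigma)^{-1/2}\le e^{-n\operatorname{tr}\Sigma/4}\le e^{-n/32}.$$

By Markov's inequality, $\|P(\hat x-w)\|^2\ge1/32$ with probability $1-o(1)$. If $\mathcal A$ also holds, then (12) gives

$$f(\hat x)-f^*\ge\gamma/64=4\varepsilon .$$

The actual oracle returns the ideal answer when it is within $\Delta$ of $f_0(x_i)$, and returns $f_0(x_i)$ otherwise. It always satisfies (2). On $\mathcal A$ and the event of Lemma 3.6, the actual and ideal runs coincide.

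So, with probability at least $0.9-o(1)$, the problem is admissible and the actual error is at least $4\varepsilon$. This holds for every seed, and hence on average over seeds. For an $\varepsilon$-accurate method, Markov's inequality bounds the same probability by $1/4$. This contradiction proves (a).

**Part (b).** We keep the objective and use the level (10b). Choose a deterministic finite net of the ball $\|x\|\le6$, with nearest-point map $x\mapsto[x]$. Take it so fine that $|f_0(x)-f_0([x])|\le\Delta/4$ on $\mathcal A$.

Enlarge $\mathcal H$ by one coordinate for each net point $z$. This provides independent standard Gaussians $N_z$. Let $\varsigma=\Delta/(12\sqrt\ell)$. The ideal answer at $x$ is now the rounding of $f_0([x])+\varsigma N_{[x]}$.

As before, the actual oracle falls back to $f_0(x)$ if this answer is off by more than $\Delta$. For each realization, its error is a function of $x$ alone.

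In the ideal run we may assume that the queries are distinct net points. The variables $N_{x_i}$ are then independent standard Gaussians. With probability $1-o(1)$ they all satisfy $\varsigma|N_{x_i}|\le\Delta/4$, and in that case the two runs coincide on $\mathcal A$.

The observer now learns

$$O_i=\Gamma(y_i)-\gamma\langle w,Px_i\rangle+\varsigma N_{x_i},$$

which determines the ideal answer. In Lemma 3.7, give $k_a$ the additional coordinate $\gamma\langle a,x_i-\bar x_{0,i}\rangle/(\sqrt n\,\varsigma)$ at each queried point $x_i$. Then $k_a$ is again orthogonal to all observations. By (15), the left side of (18) increases by at most

$$\frac{C\gamma^2Qt^2\ell}{n\varsigma^2}\le\frac{C\gamma^2Q\ell^2}{t^2}.$$

So (18) still holds for large $C_1$, and the rest of part (a) applies unchanged. ∎

## 4. Conclusion

For arbitrary bounded errors in the Euclidean setup, Theorem 1.1 determines the admissible error up to a factor $\ln^2n$ at every budget from $T_0$ to order $n^2/\ln n$. When $K\lesssim n/\ln T$, Corollary 2.3 and Proposition 3.2 also cover the larger budgets.

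Three questions remain open.

1. For fixed errors, $\sigma=0$ and $T\asymp n\sqrt K$, we only place the admissible level between $c\varepsilon n^{-1/2}K^{-3/4}$ and $\widetilde O(\varepsilon n^{-1/2}K^{-1/2})$.
2. For $p=1$, we improve the level of [1] but do not prove that the new level is optimal.
3. For $K\gg n/\ln n$, we do not determine the trade-off beyond order $n^2/\ln n$ calls.

## References

1. E. Gorbunov, P. Dvurechensky, A. Gasnikov. An accelerated method for derivative-free smooth stochastic convex optimization. arXiv:1802.09022.
2. T. Loginov, D. Dvinskikh, N. Tupitsa, O. Osmanov, Y. Dorn, A. Gasnikov. Minimax oracle call complexity, rounds and admissible noise in zeroth-order optimization of highly smooth functions. arXiv:2610.05517.
3. D. Pasechnyuk-Vilensky, I. Pavlov, M. Takáč, A. Gasnikov. Information-theoretic upper bounds for deterministic noise in zeroth-order convex optimization. arXiv:2306.16371.
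4. A. Tyurin, Q. Pham, V. Khrulkov, I. Oseledets. LongTails: Automated research in optimization. arXiv:2611.13872.
5. N. Kornilov et al. Accelerated zeroth-order method for non-smooth stochastic convex optimization problem with infinite variance. arXiv:2310.18763.
6. A. Risteski, Y. Li. Algorithms and matching lower bounds for approximately-convex optimization. NIPS, 2016.
7. A. Belloni, T. Liang, H. Narayanan, A. Rakhlin. Escaping the local minima via simulated annealing: Optimization of approximately convex functions. arXiv:1501.07242.
8. W. Wu et al. Near-optimal deterministic exact-value complexity for smooth convex optimization. arXiv:2609.18230.
9. Y. Dorn et al. Lower bounds for gradient-free convex optimization and convex-concave saddle-point problems. arXiv:2610.00345.
10. J. Duchi, M. Jordan, M. Wainwright, A. Wibisono. Optimal rates for zero-order convex optimization: The power of two function evaluations. IEEE Trans. Inform. Theory, 2015.
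11. O. Devolder, F. Glineur, Yu. Nesterov. First-order methods of smooth convex optimization with inexact oracle. Math. Program., 2014.
12. Yu. Nesterov, V. Spokoiny. Random gradient-free minimization of convex functions. Found. Comput. Math., 2017.
13. O. Shamir. An optimal algorithm for bandit and zero-order convex optimization with two-point feedback. JMLR, 2017.
14. A. Akhavan, E. Chzhen, M. Pontil, A. Tsybakov. Gradient-free optimization of highly smooth functions: Improved analysis and a new algorithm. JMLR, 2024.
15. D. Dvinskikh, V. Tominin, Ya. Tominin, A. Gasnikov. Gradient-free optimization for non-smooth saddle point problems under adversarial noise. arXiv:2202.06114.
16. Z. Allen-Zhu, L. Orecchia. Linear coupling: An ultimate unification of gradient and mirror descent. ITCS, 2017.
17. J. R. Lee, A. Naor. Extending Lipschitz functions via random metric partitions. Invent. Math., 2005.
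18. S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
19. A. Ben-Tal, A. Nemirovski. *Lectures on Modern Convex Optimization*. Lecture notes, 2020.
20. K. Davidson, S. Szarek. Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, vol. 1, 2001.

## Appendix A. Proof of Lemma 2.1

We may assume that $I:=\mathbb E\|\nabla\phi\|^2$ is finite. Since $\phi$ is odd, the Gaussian Poincaré inequality gives $\mathbb E\phi^2\le I$. The Gaussian logarithmic Sobolev inequality gives $\operatorname{Ent}(\phi^2)\le2I$. By the variational formula for entropy, every $Z\ge0$ satisfies

$$\mathbb E[\phi^2Z]\le\operatorname{Ent}(\phi^2)+\mathbb E\phi^2\,\ln\mathbb Ee^Z\le(2+\ln\mathbb Ee^Z)\,I .$$

These three facts can be found in [18].

For $Z=\|u\|^2/4$ we have $\mathbb Ee^Z=2^{n/2}$. Hence

$$\mathbb E[\phi^2\|u\|^2]\le(8+2n\ln2)I\le3nI .$$

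For $Z=\|u\|_\infty^2/4$ we have $\mathbb Ee^Z\le\sqrt2\,n$. Hence, for $n\ge8$,

$$\mathbb E[\phi^2\|u\|_\infty^2]\le\big(8+4\ln(\sqrt2\,n)\big)I\le9I\ln n .$$

Multiplying by $e^2$ gives the claim for $p=1$. Finally, $\mathbb E\|u\|_*^2\le\rho$ follows from $\mathbb EZ\le\ln\mathbb Ee^Z$. ∎

## Appendix B. Proof of Lemma 3.3

The function $\tilde\chi(\alpha)=\chi(e^\alpha)$ is smooth and compactly supported, and

$$\psi_y(z,\tau)=\tilde\chi\big(\ln\tau+\tfrac12\|z-y\|^2+\tfrac m2\ln2\pi\big).$$

For unit vectors $v_1,\dots,v_k$, differentiation in $y$ gives

$$|\partial_{v_1}\cdots\partial_{v_k}\psi_y|\le C_k\mathbf 1_{S_y}\prod_{i=1}^k\big(1+|\langle z-y,v_i\rangle|\big).$$

Under the uniform measure on $S_y$, the vector $z-y$ is standard Gaussian. So the $L^2$ norm of this derivative is bounded by a constant depending only on $k$.

By Taylor's formula and the product rule, $y\mapsto\psi_y\otimes\psi_{y/2}$ is a smooth map into $L^2(\Omega\times\Omega)$, with derivative bounds independent of $m$. The associated Gaussian field $\Gamma_0$ therefore has a smooth version.

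Fix $k\in\{0,1,2\}$ and $\Lambda\ge2$. Consider the Gaussian process $\partial_v^k\Gamma_0(y)$, indexed by $\|y\|\le\Lambda$ and $\|v\|=1$. Its variance is at most $C$, and its canonical metric is at most $C(\|y-y'\|+\|v-v'\|)$. Its covering number at scale $\delta$ is thus at most $(C\Lambda/\delta)^{2m}$. Dudley's entropy bound [18] gives

$$\mathbb E\sup_{y,v}|\partial_v^k\Gamma_0(y)|\le C\sqrt{m\ln\Lambda}.$$

The field $\Gamma$ is a sum of copies of $\beta_j\Gamma_0(\cdot/t_j)$. Taking $\Lambda=12/t_j\le12n^2$ and using $t_j\le2$ for $j\le J$, we obtain

$$\mathbb E\sup_{\|y\|\le12,\ \|v\|=1}|\partial_v^k\Gamma(y)|\le C\sqrt{n\ell}\sum_j\beta_jt_j^{-k}\le Cc_0 .$$

Markov's inequality finishes the proof. ∎

## Appendix C. Proof of Proposition 3.2

We use the hidden-direction argument of [3, 6]. Take $L=R=1$, $\gamma=4\varepsilon$ and $\tau^2=2\ln(8T+4)/n$. The assumptions give $\tau^2\le\gamma\le1/32$. Define

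$$H(x,\theta)=\min_{0\le\alpha\le1}\Big\{\frac{\|x\|^2-2\alpha\theta+\alpha^2}{2(2-\alpha)}-\gamma\alpha\Big\},\qquad f_w(x)=H(x,\langle w,x\rangle),$$

where $w$ is uniform on the unit sphere.

In $f_w$ the numerator is $\|x-\alpha w\|^2$, so the expression in braces is jointly convex in $(x,\alpha)$. Its Hessian in $x$ is at most $I$. Hence $f_w$ is convex and $1$-smooth. Its minimum is $f_w(w)=-\gamma$.

Let $|\theta|\le\tau\|x\|$. Comparing with $\alpha=0$ shows that a positive minimizer $\alpha$ satisfies

$$\tfrac14\|x\|^2+\tfrac\alpha2\le2\gamma+\tau\|x\|\le4\gamma+\tfrac18\|x\|^2 .$$

So $\alpha\le8\gamma$ and $\|x\|^2\le32\gamma$. Consequently, whenever $|\langle w,x\rangle|\le\tau\|x\|$,

$$|f_w(x)-H(x,0)|\le46\,\tau\gamma^{3/2},\qquad f_w(x)-f_w^*\ge\gamma-8\gamma^2\ge3\varepsilon .$$

Let the oracle return $H(x,0)$ at such points and $f_w(x)$ elsewhere. Its error is fixed and is at most $46\tau\gamma^{3/2}$.

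Run the method against $H(\cdot,0)$. This produces $2T$ queries and one output, all independent of $w$. With probability at least $1-2(2T+1)e^{-n\tau^2/2}=1/2$, all these points satisfy $|\langle w,x\rangle|\le\tau\|x\|$. The actual run is then the same, so the expected error is at least $3\varepsilon/2$. ∎
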